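\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}
\newtheorem{rem}[coro]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{frontmatter}
\title{Differentiability of planar $p$-superharmonic functions\\ with respect to their Riesz measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p\le 4/3$ we find the optimal exponent in a Wolff-type condition which makes solutions to $-\Delta_pu=\mu\ge0$ in the plane differentiable $\mu$-almost everywhere. The linear density of $\mu$ enters with the power $(2-p)/(p-1)$. The known gradient potential estimates require the first power, and the linear theory of the Cauchy transform requires the second.

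Consequently, for $p<4/3$ there is a Cantor measure whose logarithmic potential is differentiable at almost no point, while all of its $p$-potentials are differentiable at almost every point. The main tool is the Gauss--Bonnet formula for the superlevel sets of the solution.
\end{abstract}

\begin{keyword}
differentiability \sep Gauss--Bonnet formula \sep measure data \sep $p$-Laplacian \sep Wolff potential
\MSC[2020] 31C45 (35J92, 35B65, 30C85)
\end{keyword}
\end{frontmatter}

\section{Introduction}

Potentials of Riesz and Wolff type are the standard means of describing solutions to
\begin{equation}\label{eq}
-\Delta_pu:=-\dv\big(|\nabla u|^{p-2}\nabla u\big)=\mu\,,\qquad \mu\ge0\,.
\end{equation}
They control the solution \cite{KM} and its gradient \cite{DM,KuMi}. The gradient estimates, however, use only the size of $\mu$ and ignore cancellation. For many singular measures they give no information at any point of the support. We ask which condition on $\mu$ makes $u$ differentiable at $\mu$-almost every point, and we answer this question in the plane for $1<p\le4/3$.

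The natural scale of conditions is given by the Wolff potentials and energies
\[
W_s\mu(x):=\int_0^\infty\Big(\frac{\mu(B(x,r))}{r}\Big)^{s}\,\frac{dr}{r}\,,\qquad
\cE_s(\mu):=\int W_s\mu\,d\mu\,,\qquad s>0\,.
\]
Larger exponents allow the density $\mu(B(x,r))/r$ to decay more slowly. For $s=1$ we get the Riesz potential $W_1\mu(x)=\int|x-y|^{-1}d\mu(y)$. The estimate
\begin{equation}\label{riesz}
|\nabla u(x)|\le C\big(W_1\mu(x)\big)^{\frac1{p-1}}+C\Big(\fint_{B(x,r)}|\nabla u|^p\,dy\Big)^{\frac1p}
\end{equation}
is due to Duzaar and Mingione \cite{DM} and to Kuusi and Mingione \cite{KuMi} for $p>3/2$. It was extended to $4/3<p\le 3/2$ by Dong and Zhu \cite{DZ}, and to the remaining exponents by Nguyen and Phuc \cite{NP}. As far as we know, finiteness of $W_1\mu$ is the best published criterion for finiteness of the gradient when $p\neq2$.

Much more is known for $p=2$, where $\nabla u$ is essentially the Cauchy transform of $\mu$. There cancellation improves the exponent from $1$ to $2$. Mattila \cite{Ma} bounded the Menger curvature of $\mu$ in terms of $W_2\mu$, and this leads to the existence of principal values $\mu$-almost everywhere, see \cite{To}. The connection with differentiability of the potential was developed in \cite{CV,CPV}. The work of Mateu, Tolsa and Verdera on Cantor sets \cite{MTV} shows that the exponent $2$ cannot be raised.

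In \eqref{riesz} the field $|\nabla u|^{p-2}\nabla u$ obeys the same bound as in the linear case, so one might expect $2$ to be the optimal exponent for every $p$. This is false. Throughout the paper we set
\[
q:=\frac{2-p}{p-1}\,,
\]
so that $q>1$ for $p<3/2$, $q>2$ for $p<4/3$, and $q\to\infty$ as $p\to1$. We prove that finiteness of $\cE_q(\mu)$ implies differentiability $\mu$-almost everywhere, see Theorem~\ref{T2}. For $p\le4/3$ no larger exponent works, see Theorem~\ref{T3}.

The starting point is that $|\nabla u|^{2-p}\Delta_pu$ is a linear combination of $\Delta u$ and a curvature term. By the Gauss--Bonnet formula, its integral counts the components of the superlevel sets of $u$. We bound this count by $\cE_q(\mu)$, which gives Theorem~\ref{T1}. The same formula, estimated from below, gives an inequality of Cotlar type, and this converts the integral bound into a pointwise one.

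Several ingredients have precedents. The curvature of level sets of $p$-harmonic functions is exploited in \cite{Al,AFM}. We count components by assigning each of them to its highest point, as in persistent homology \cite{ELZ}. The iteration of the excess follows the scheme of \cite{DM,KuMi}. The example is built by successive corrections at widely separated scales, in the spirit of Wolff \cite{Wo}.

The results are formulated in Section~\ref{sec:res} and proven in Sections~\ref{sec:level}--\ref{sec:sharp}. Two technical lemmas are postponed to the Appendix.

\section{Gradient bounds with respect to the Riesz measure}\label{sec:res}

We begin with an a priori estimate, in which the gradient is integrated against the datum.

\begin{theo}\label{T1}
Suppose $1<p<2$. Let $B$ be a disc of radius $R$, let $0\le f\in C^\infty(\R^2)$, and let $u\in W^{1,p}(7B)$ be a weak solution to $-\Delta_pu=f$. Then there exists $C=C(p)$ such that
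\[
\int_B|\nabla u|^{2-p}f\,dx\le \frac CR\int_{2B}|\nabla u|\,dx+C\,\cE_q(f|_{7B})\,.
\]
\end{theo}

Our main result concerns general measures. We denote
\[
\cM_Ru(x):=\sup_{0<r\le R/2}\Big(\fint_{B(x,r)}|\nabla u|^p\,dy\Big)^{1/p}.
\]

\begin{theo}\label{T2}
Suppose $1<p<3/2$. Let $u$ be $p$-superharmonic in an open set $\Omega\subset\R^2$, and let its Riesz measure $\mu=-\Delta_pu$ satisfy $\cE_q(\mu|_K)<\infty$ for every compact $K\subset\Omega$. Then $u$ is differentiable at $\mu$-almost every point.

Moreover, there exists $C=C(p)$ such that for every disc $B$ of radius $R$ with $16B\Subset\Omega$ and every $\lambda>0$ it holds that
\begin{equation}\label{weak}
\lambda^{2-p}\,\mu\big(\{x\in B:\ \cM_Ru(x)>\lambda\}\big)\le CR\Big(\fint_{16B}|\nabla u|^p\,dx\Big)^{1/p}+C\,\cE_q(\mu|_{16B})\,.
\end{equation}
\end{theo}

The next result shows that for $1<p\le4/3$ the exponent $q$ is the largest possible.

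\begin{theo}\label{T3}
Suppose $1<p<3/2$ and $s>\max\{2,q\}$. There exist a probability measure $\mu$ on the closed unit disc with $\cE_s(\mu)<\infty$, and a continuous solution $u\in W^{1,p}_0(B(0,2))$ to \eqref{eq}, such that
\[
\limsup_{y\to x}\frac{|u(y)-u(x)|}{|y-x|}=\infty\qquad\text{for $\mu$-almost every }x\,.
\]
\end{theo}

The contrast with the linear theory is visible on a classical example.

\begin{coro}\label{cantor}
Let $E$ be the four-corner Cantor set whose $k$-th generation consists of $4^k$ squares of side $4^{-k}(1+k/4)^{1/2}$, and let $\mu$ give mass $4^{-k}$ to each of them. The logarithmic potential of $\mu$ is differentiable at $\mu$-almost no point. If $1<p<4/3$, then every $p$-superharmonic function with Riesz measure $\mu$ is differentiable at $\mu$-almost every point.
\end{coro}

\begin{rem}\rm
Assume that $\mu(B(x,r))\le Cr(\log\frac1r)^{-\beta}$ for all $x$ and all small $r$. Estimate \eqref{riesz} is useful for $\beta>1$, and the linear theory needs $\beta>1/2$. Theorem~\ref{T2} applies as soon as $\beta>(p-1)/(2-p)$.
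\end{rem}

\begin{rem}\rm
For $4/3<p<3/2$, Theorems~\ref{T2} and~\ref{T3} only place the optimal exponent in $[q,2]$. We do not treat $p\ge3/2$, signed measures, or higher dimensions.
\end{rem}

\section{Preliminaries}

From now on $1<p<2$ and $p'=p/(p-1)$. Constants $c,C>0$ depend only on $p$, unless indicated otherwise. Discs $B(x,r)$ are closed, and equations and Sobolev spaces are considered in their interiors. We refer to \cite{HKM} for $p$-superharmonic functions and the comparison principle.

We set $A(\xi)=|\xi|^{p-2}\xi$, $V(\xi)=|\xi|^{(p-2)/2}\xi$, and $F(\xi)=|\xi|^p/p$. It is standard that $|V(\xi)-V(g)|^2$ is comparable to each of
\begin{equation}\label{V}
(|g|+|\xi-g|)^{p-2}|\xi-g|^2,\quad (A(\xi)-A(g))\cdot(\xi-g),\quad |A(\xi)-A(g)||\xi-g|,\quad F(\xi)-F(g)-A(g)\cdot(\xi-g)\,.
\end{equation}
Given $u$ and $\mu$, we define the density $\Theta$, the slope $g$, and the excess $\Phi$ by
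\[
\Theta(x,r)=\frac{\mu(B(x,r))}{r},\qquad V(g(x,r))=\fint_{B(x,r)}V(\nabla u)\,dy,\qquad
\Phi(x,r)^2=\fint_{B(x,r)}|V(\nabla u)-V(g(x,r))|^2dy\,.
\]
For $0<\tau<1$ we have
\begin{equation}\label{step}
|V(g(x,\tau r))-V(g(x,r))|\le\tau^{-1}\Phi(x,r)\,.
\end{equation}

We abbreviate $W=W_q\mu$. The Wolff potential which governs $u$ itself is
\[
P^r\mu(x):=\int_0^r\Big(\frac{\mu(B(x,t))}{t^{2-p}}\Big)^{\frac1{p-1}}\frac{dt}t=\int_0^r\mu(B(x,t))\,\Theta(x,t)^q\,\frac{dt}t\,.
\]
Since $B(x,t)\subset B(y,2t)$ for $y\in B(x,t)$, we have
\begin{equation}\label{elem}
\Theta(x,r)^q\le C\inf_{B(x,r)}W\,,\qquad P^r\mu(x)\le C\int_{B(x,r)}W\,d\mu\,,\qquad P^\infty\mu\le\mu(\R^2)\,W\,.
\end{equation}
The same inclusion and Fubini's theorem give
\begin{equation}\label{energy}
\cE_q(\mu)\approx\int_0^\infty\!\!\int_{\R^2}\mu(B(y,r))^{q+1}\,dy\,\frac{dr}{r^{q+3}}\,.
\end{equation}
The right-hand side is convex and translation invariant. Hence mollification increases $\cE_q$ at most by a constant factor.

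We use the following known results.
\begin{enumerate}
\item[(a)] Solutions to $-\Delta_pu=f\in L^\infty$ belong to $C^{1,\alpha}_{loc}\cap W^{2,p}_{loc}$, and satisfy interior $C^{1,\alpha}$ estimates \cite{DiB,Tol}. If $f$ is smooth, then $u$ is smooth where $\nabla u\ne0$. The critical values of a planar $C^1\cap W^{2,1}$ function form a null set \cite{BKK}.
\item[(b)] If $u\ge0$ is $p$-superharmonic in $B(x,3r)$, then $u(x)\le C\inf_{B(x,r)}u+CP^{2r}\mu(x)$, see \cite{KM}. If $u\in W_0^{1,p}(B(x,r))$ solves \eqref{eq}, then $u(x)\le CP^{4r}\mu(x)$, see \cite[Theorem~2.1]{PV}.
\item[(c)] For $p<3/2$, estimate \eqref{riesz} holds for $C^1$ solutions in $B(x,r)$, see \cite{NP}.
\item[(d)] Wolff's inequality \cite{HW} reads $\int_{\R^2}(W_1\nu)^{p'}dx\le C\int P^\infty\nu\,d\nu$.
\item[(e)] There is $\alpha>0$ such that the excess of a $p$-harmonic function in $B(x,r)$ satisfies $\Phi(x,\tau r)\le C\tau^\alpha\Phi(x,r)$ for $0<\tau<1$, see \cite[Theorem~6.4]{DSV}.
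\item[(f)] If $p$-superharmonic functions converge locally uniformly, then their Riesz measures converge weakly to that of the limit \cite{TW}.
\end{enumerate}
Let $\cE_q(\mu)<\infty$. By (b) and \eqref{elem}, $u$ is locally bounded, hence $u\in W^{1,p}_{loc}$. Statement (b) is then a Harnack inequality with an additive error. Its usual iteration gives, for some $\alpha>0$ and all $\rho\le r/2$,
\begin{equation}\label{osc}
\osc_{B(x,\rho)}u\le C\Big(\frac\rho r\Big)^{\alpha}r\Big(\fint_{B(x,r)}|\nabla u|^pdy\Big)^{1/p}+C\int_{B(x,r)}W\,d\mu\,.
\end{equation}
As $\mu$ has no atoms, $u$ is continuous.

Finally, for a smooth compactly supported vector field $X$ we denote the inner variation by
\[
\cS_u(X):=\frac{d}{dt}\Big|_{t=0}\int F\big(\nabla(u\circ({\rm id}+tX))\big)\,dx=\int\Big(A(\nabla u)\cdot(DX)^T\nabla u-F(\nabla u)\dv X\Big)dx\,.
\]
If $-\Delta_pu=f\in L^\infty$, then $u$ is a $C^1$ local minimizer of $\int (F(\nabla u)-fu)\,dx$, so
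\begin{equation}\label{stress}
\cS_u(X)=\int X\cdot\nabla u\,f\,dx\,.
\end{equation}

\section{Level sets of solutions. Proof of Theorem~\ref{T1}}\label{sec:level}

In this section $-\Delta_pu=f$, where $f\ge0$ is smooth, and $\mu=f\,dx$. Let $K$ be a closed square in the interior of the domain. We denote its vertices by $z_1,\dots,z_4$, its outer normal by $\bn$, and a unit tangent to $\partial K$ by $\be$. We set
\[
m=\min_Ku=\min_{\partial K}u\,,\qquad \omega(\xi)=\arccos\big(-\xi\cdot\bn/|\xi|\big)\,.
\]
Let $N(t)$ be the number of components of $K\cap\{u\ge t\}$.

\begin{lem}\label{GB}
It holds that
\[
\int_K|\nabla u|^{2-p}f\,dx=-(p-1)\int_{\partial K}\nabla u\cdot\bn+(2-p)\Big(2\pi\int_m^\infty N(t)\,dt-\frac\pi2\sum_{i=1}^4(u(z_i)-m)-\int_{\partial K}\omega(\nabla u)|\nabla u\cdot\be|\Big).
\]
\end{lem}

\begin{proof}
Where $\nabla u\ne0$, let $\kappa=-\dv(\nabla u/|\nabla u|)$ be the curvature of the boundary of the superlevel set. Expanding $\Delta_pu$, we find
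\[
|\nabla u|^{2-p}f=-(p-1)\Delta u+(2-p)\,\kappa|\nabla u|\,.
\]
We have $D^2u=0$ a.e.\ on $\{\nabla u=0\}$, so the identity holds a.e.\ if we put $\kappa=0$ there. Moreover, $\kappa|\nabla u|$ is integrable by (a).

By (a), for a.e.\ $t$ the level set $\{u=t\}$ is a smooth curve which crosses $\partial K$ transversally and misses the vertices. The set $K\cap\{u\ge t\}$ has no holes. Indeed, a bounded component of its complement would lie in the interior of $K$ and violate the minimum principle. Thus its Euler characteristic is $N(t)$. At a crossing point the two outer normals are $\bn$ and $-\nabla u/|\nabla u|$, so the exterior angle is $\omega(\nabla u)$. The Gauss--Bonnet formula gives
\[
2\pi N(t)=\int_{K\cap\{u=t\}}\kappa\,ds+\frac\pi2\,\#\{i:u(z_i)>t\}+\sum_{\partial K\cap\{u=t\}}\omega(\nabla u)\,.
\]
We integrate over $t>m$, use the coarea formula in $K$ and on $\partial K$, and apply the divergence theorem to $\Delta u$.
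\end{proof}

Next we bound the height of a component by a potential which is truncated at the distance from the summit to the boundary of the component.

\begin{lem}\label{height}
Let $U$ be a component of $\{u>t\}$ with $\overline U\subset{\rm int}\,K$. Let $x$ be a maximum point of $u$ in $U$, and let $\rho=\dist(x,\partial U)$. If $B(x,3\rho)$ lies in the interior of the domain, then
\[
u(x)-t\le CP^{8\rho}\big(\mu|_{B(x,3\rho)}\big)(x)\,.
\]
\end{lem}

\begin{proof}
By translation and scaling we may assume that $x=0$, $\rho=1$, $t=0$, and $u(0)=1$. We write $B_r=B(0,r)$. The function $w=u\chi_U$ is Lipschitz and $0\le w\le1$. Let $\eta\in(0,1)$ be a constant to be fixed. If $\mu(B_3)>\eta^{p-1}$, there is nothing to prove, so we assume the opposite.

Put $v=1+\eta-w$, and let $\zeta$ be a cut-off function supported in $B_3$ and equal to $1$ on $B_2$. We test the equation with $\zeta^p\big(v^{1-p}-(1+\eta)^{1-p}\big)$, which vanishes outside $U$. Young's inequality gives
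\[
\int_{B_2}|\nabla\log v|^p\,dx\le C+C\eta^{1-p}\mu(B_3)\le C\,.
\]
Hence for some $r\in(1,2)$ the oscillation of $\log v$ on $\partial B_r$ is at most a constant $C_0$, independent of $\eta$.

The circle $\partial B_r$ is not contained in $U$. Otherwise the minimum principle would give $B_r\subset U$, whereas $\rho=1$. Thus $v\ge1$ at some point of the circle, and $v\ge e^{-C_0}$ on all of it. We fix $\eta=e^{-C_0}/2$ and obtain $w\le1-\eta$ on $\partial B_r$.

Let $z\in W_0^{1,p}(B_2)$ solve $-\Delta_pz=f$. The function $u-(1-\eta)$ solves the same equation in ${\rm int}\,B_r\cap\{w>1-\eta\}$ and vanishes on the boundary of this set. By comparison and (b), $\eta\le z(0)\le CP^8(\mu|_{B_2})(0)$.
\end{proof}

\begin{lem}\label{count}
In the setting of Theorem~\ref{T1}, let $K\subset2B$, and let $N_0(t)$ be the number of components $U$ of $\{u>t\}$ with $\overline U\subset{\rm int}\,K$. Then
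\[
\int_\R N_0(t)\,dt\le C\,\cE_q(f|_{7B})\,.
\]
\end{lem}

\begin{proof}
Here $\mu$ stands for the restriction to $7B$. We order the points of $K$ by the value of $u$, breaking ties lexicographically. Each component $U$ as above has a unique highest point in this order, which we call its summit. Let $I_x$ be the set of $t$ for which $x$ is the summit of such a component of $\{u>t\}$.

If $I_x\neq\emptyset$, then $I_x$ is an interval with right endpoint $u(x)$. It contains a rational number, so there are only countably many such $x$. Since $N_0(t)=\#\{x:t\in I_x\}$, we have $\int N_0\,dt=\sum_x|I_x|$.

We choose $t_x\in I_x$ with $u(x)-t_x\ge|I_x|/2$. Let $U_x$ be the corresponding component, and let $\rho_x=\dist(x,\partial U_x)\le\sqrt2R$. For $x\ne x'$ we have
\[
|x-x'|\ge\min\{\rho_x,\rho_{x'}\}\,.
\]
Otherwise $x'\in U_x$ and $x\in U_{x'}$, so each point would be higher than the other. Therefore, for fixed $r$, the discs $B(x,r/20)$ with $\rho_x\ge r/8$ are disjoint. Lemma~\ref{height} now gives
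\[
\sum_x|I_x|\le C\int_0^\infty\sum_{\rho_x\ge r/8}\mu(B(x,r))^{q+1}\frac{dr}{r^{q+1}}\le C\int_0^\infty\!\!\int_{\R^2}\mu(B(y,2r))^{q+1}dy\,\frac{dr}{r^{q+3}}\,,
\]
and we conclude by \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $K$ be a square concentric with $B$, of inradius in $(R,\sqrt2R)$. For a.e.\ $t>m$, each component of $K\cap\{u\ge t\}$ either is counted by $N_0(t)$ or contains an arc of $\partial K\cap\{u\ge t\}$. The number of these arcs is half the number of crossings. Hence
\[
\int_m^\infty N(t)\,dt\le\int_\R N_0(t)\,dt+\frac12\int_{\partial K}|\nabla u|\,.
\]
Lemmas~\ref{GB} and~\ref{count} yield $\int_B|\nabla u|^{2-p}f\,dx\le C\int_{\partial K}|\nabla u|+C\cE_q(f|_{7B})$. It remains to average over the inradius.
\end{proof}

The trivial bound $N(t)\ge1$ gives an inequality in the opposite direction.

\begin{prop}\label{cotlar}
For every disc $B(x,r)$ in the interior of the domain and every $g\in\R^2\setminus\{0\}$ it holds that
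\[
|g|^{2-p}\int_{B(x,2r/3)}f\,dy\le\int_{B(x,r)}|\nabla u|^{2-p}f\,dy+\frac{C|g|^{1-p}}{r}\int_{B(x,r)}|V(\nabla u)-V(g)|^2dy\,.
\]
\end{prop}

\begin{proof}
We may assume that $g$ points upwards. Let $K$ be a square centred at $x$ with a vertical diagonal and top vertex $z_1$. We orient $\be$ upwards on each side, so that $g\cdot\be=|g|/\sqrt2$. Note that $\omega(g)=3\pi/4$ on the two upper sides and $\omega(g)=\pi/4$ on the two lower ones.

Since $\int_m^\infty N\,dt\ge u(z_1)-m$, we have
\[
2\pi\int_m^\infty N\,dt-\frac\pi2\sum_i(u(z_i)-m)\ge\frac\pi2\sum_i\big(u(z_1)-u(z_i)\big)=\int_{\partial K}\omega(g)\,\nabla u\cdot\be\,.
\]
For the last equality we integrate along the sides, and for the bottom vertex we average the two paths to $z_1$. By Lemma~\ref{GB},
\[
\int_K|\nabla u|^{2-p}f\,dy\ge\int_{\partial K}H(\nabla u)\,,\qquad H(\xi):=-(p-1)\,\xi\cdot\bn+(2-p)\big(\omega(g)\,\xi\cdot\be-\omega(\xi)|\xi\cdot\be|\big).
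\]

If $|\xi-g|\le|g|/2$, then $\xi\cdot\be>0$ and $\omega(\xi)=\frac\pi2+\arctan\frac{\xi\cdot\bn}{\xi\cdot\be}$. Differentiating, we get $H(g)=-(p-1)g\cdot\bn$ and
\[
DH(g)h=-h\cdot\bn+(2-p)\frac{(g\cdot h)(g\cdot\bn)}{|g|^2}=-|g|^{2-p}\,DA(g)h\cdot\bn\,.
\]
Therefore
\[
\big|H(\xi)+|g|^{2-p}A(\xi)\cdot\bn-(2-p)\,g\cdot\bn\big|\le\frac{C|\xi-g|^2}{|g|+|\xi-g|}\le C|g|^{1-p}|V(\xi)-V(g)|^2.
\]
The first inequality follows from Taylor's formula if $|\xi-g|\le|g|/2$. Otherwise each term on the left is at most $C|\xi-g|$. The second inequality is due to \eqref{V}.

We have $\int_{\partial K}g\cdot\bn=0$ and $-\int_{\partial K}A(\nabla u)\cdot\bn=\int_Kf\,dy$. The claim follows by averaging over inradii in $(2r/3,r/\sqrt2)$.
\end{proof}

\section{Proof of Theorem~\ref{T2} and a direct consequence}\label{sec:diff}

We first establish the weak-type estimate. The constant $\tau\in(0,1/2]$ is the one from Lemma~\ref{excess}, and balanced indices are defined in Lemma~\ref{seq}.

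\begin{proof}[Proof of \eqref{weak}]
We replace $\mu$ by $\mu|_{16B}$ and put $L=(\fint_{16B}|\nabla u|^pdx)^{1/p}$.

\emph{Step 1. Approximation.} Let $f_k$ be mollifications of $\mu$ with radii tending to zero. Let $u_k\in u+W_0^{1,p}(15B)$ solve $-\Delta_pu_k=f_k$. In $15B$ the function $-f_k$ is the divergence of a mollification of $A(\nabla u)$, so $u_k\to u$ in $W^{1,p}(15B)$. By Theorem~\ref{T1} and \eqref{energy}, a subsequence of the measures $|\nabla u_k|^{2-p}f_k\,dx$ on $2B$ converges weakly to a measure $\sigma$. The measure $\sigma':=\sigma+W\mu$ satisfies
\[
\sigma'(\R^2)\le CRL+C\cE_q(\mu)\,.
\]
Passing to the limit in Proposition~\ref{cotlar}, for $x\in B$, $r\le R/2$, and $g\ne0$ we obtain
\begin{equation}\label{cot}
|g|^{2-p}\mu(B(x,r/2))\le\sigma(B(x,r))+\frac{C|g|^{1-p}}r\int_{B(x,r)}|V(\nabla u)-V(g)|^2dy\,.
\end{equation}

\emph{Step 2. The exceptional set.} Let $\ve=\ve(p)$ be small, to be fixed below. Let $E_\lambda$ be the set of $x\in B\cap\supp\mu$ such that
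\begin{equation}\label{good}
\sigma'(B(x,r))\le\ve\lambda^{2-p}\mu(B(x,r))\qquad\text{for all }r\le R/2\,.
\end{equation}
The Besicovitch covering theorem gives $\lambda^{2-p}\mu(B\setminus E_\lambda)\le C\ve^{-1}\sigma'(\R^2)$. Testing the equation gives $\mu(B)\le CRL^{p-1}$, so \eqref{weak} is trivial for $\lambda\le CL$. Hence we may assume that $\fint_{B(x,R/2)}|\nabla u|^pdy\le\ve\lambda^p$ for all $x\in B$. It suffices to prove that $\cM_Ru\le C\lambda$ on $E_\lambda$. Dividing $u$ by $\lambda$, we may take $\lambda=1$.

\emph{Step 3. Iteration.} We fix $x\in E_1$ and set $r_j=\tau^jR/2$. Let $B_j$, $\Theta_j$, $g_j$, $\Phi_j$ correspond to $(x,r_j)$. Then $|g_0|^p+\Phi_0^2\le\ve$. By \eqref{elem} and \eqref{good}, $\Theta_j\le C\ve^{1/q}$ for all $j$. If $|g_j|\le1$, then Lemma~\ref{excess}(i) gives
\begin{equation}\label{rec}
\Phi_{j+1}^2\le\tfrac1{16}(\Phi_j^2+\eta\Theta_j)\,,\qquad\eta:=C\ve^{1/q}.
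\end{equation}

Suppose that $j$ is balanced and $|g_j|\ge1/4$. Then $\mu(B(x,r_j/2))\ge\mu(B_{j+1})\ge\frac\tau8\mu(B_j)$ and $r_j\Phi_j^2\le C\eta\mu(B_j)$. Inequality \eqref{cot} with $g=g_j$ gives $c\,\mu(B_j)\le(\ve+C\eta)\mu(B_j)$, which is false for small $\ve$. So $|g_j|<1/4$ at every balanced index.

We claim that $|g_k|\le1$ for all $k$. Assume that this holds for all indices below $k$. By \eqref{rec}, for $j\le k$ we have
\[
\Phi_j^2+\eta\Theta_j\le\delta:=\ve+C\ve^{2/q}.
\]
Let $i<k$ be the last balanced index, or $i=0$ if there is none. In both cases $|g_i|\le1/4$. By \eqref{step} and Lemma~\ref{seq},
\[
|g_k|^{p/2}=|V(g_k)|\le4^{-p/2}+C\sqrt\delta\le1\,,
\]
provided $\ve$ is small. This proves the claim. Thus $\fint_{B_j}|\nabla u|^pdy=|g_j|^p+\Phi_j^2\le2$ for all $j$, and $\cM_Ru(x)\le C$.
\end{proof}

To pass from boundedness of the slopes to their convergence, we first treat Lipschitz functions.

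\begin{lem}\label{lip}
Let $w$ be a Lipschitz $p$-superharmonic function with Riesz measure $\nu$. Then $w$ is differentiable at $\nu$-almost every point $x$ at which $\nu(B(x,r))=o(r)$.
\end{lem}

\begin{proof}
Let $\lambda$ be the Lipschitz constant of $w$, and let $w_t=w\circ({\rm id}+tX)$. By convexity,
\[
\int\big(F(\nabla w_t)-F(\nabla w)\big)dx\ge\int(w_t-w)\,d\nu\ge-\lambda|t|\int|X|\,d\nu\,.
\]
Hence $|\cS_w(X)|\le\lambda\int|X|\,d\nu$, so $\cS_w(X)=\int M\cdot X\,d\nu$ for a bounded vector field $M$.

We take $X=\phi e$, where $e$ is a unit vector, and any $g\in\R^2$. The integral of
\[
(e\cdot(\nabla w-g))\,A(g)\cdot\nabla\phi-(A(g)\cdot(\nabla w-g))\,e\cdot\nabla\phi
\]
vanishes. Using this and the equation, we see that $\int\phi\,e\cdot(M-g)\,d\nu$ equals
\[
\int\Big((e\cdot(\nabla w-g))\big(A(\nabla w)-A(g)\big)\cdot\nabla\phi-\big(F(\nabla w)-F(g)-A(g)\cdot(\nabla w-g)\big)e\cdot\nabla\phi\Big)dy\,.
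\]
By \eqref{V} it follows that
\begin{equation}\label{force}
\Big|\int\phi\,(M-g)\,d\nu\Big|\le C\int|\nabla\phi|\,|V(\nabla w)-V(g)|^2dy\,.
\end{equation}

Let $x$ be a Lebesgue point of $M$ with respect to $\nu$ at which $\nu(B(x,r))=o(r)$. We use the notation of Step~3 above for $w$ and $\nu$. By (f), all blow-ups of $w$ at $x$ are $p$-harmonic. So by comparison, $w$ differs from its $p$-harmonic replacement in $B(x,r)$ by $o(r)$, uniformly in this disc. Fix $\eta>0$. By Lemma~\ref{excess}, the inequality in \eqref{rec} holds with this $\eta$ for all large $j$. In particular, $\Phi_j\to0$.

If $j$ is balanced, we apply \eqref{force} with $g=g_j$ and a cut-off function supported in $B_j$ and equal to $1$ on $B(x,r_j/2)$. We get
\[
|g_j-M(x)|\le C\eta+C\fint_{B_j}|M-M(x)|\,d\nu\,.
\]
If there are infinitely many balanced indices, then \eqref{step} and Lemma~\ref{seq} give $\limsup_k|g_k-M(x)|\le C\eta$. If there are finitely many, then $\sum_j\Phi_j<\infty$ and $(g_k)$ converges. Since $\eta$ is arbitrary, $(g_k)$ converges in any case. Together with $\Phi_k\to0$, this means that $x$ is a Lebesgue point of $\nabla w$. As $w$ is Lipschitz, it is differentiable at $x$.
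\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
It remains to prove differentiability. We keep the notation of the proof of \eqref{weak}. At $\mu$-a.e.\ $x\in B$ we have $W(x)<\infty$, and $x\in E_\lambda$ for arbitrarily large $\lambda$. At such points, by \eqref{good} and \eqref{osc}, as $r\to0$ we have
\begin{equation}\label{pt}
\cM_Ru(x)<\infty\,,\qquad\mu(B(x,r))+\int_{B(x,r)}W\,d\mu=o(r)\,,\qquad\osc_{B(x,r)}u=O(r)\,.
\end{equation}

For $\Lambda>0$ and $x\in2B$ let
\[
w(x)=\min_{|z|\le R}\big(u(x+z)+\Lambda|z|\big)\,.
\]
This is a continuous infimum of $p$-superharmonic functions, so it is $p$-superharmonic, and $w\le u$. For large $\Lambda$ the minimum is attained at $|z|<R/2$, so $w$ is Lipschitz. Each point satisfying \eqref{pt} belongs to the contact set $Z=\{w=u\}$ if $\Lambda$ is large. It is therefore enough to prove differentiability $\mu$-a.e.\ on $Z\cap B$.

Let $\nu=-\Delta_pw$. We test both equations with $\phi\psi_t$, where $\phi\ge0$ is a test function and $\psi_t=(1-(u-w)/t)_+$. By monotonicity of $A$,
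\[
\int\phi\psi_t\,d(\mu-\nu)\le\int\psi_t\big(A(\nabla u)-A(\nabla w)\big)\cdot\nabla\phi\,dx\,.
\]
The right-hand side tends to zero as $t\to0$, because $\nabla u=\nabla w$ a.e.\ on $Z$. Hence $\mu|_Z\le\nu$. On the other hand, $\nu(B(x,r))=O(\mu(B(x,r)))=o(r)$ at $\mu$-a.e.\ $x\in B$ by the differentiation theorem for measures. By Lemma~\ref{lip}, $w$ is differentiable at $\mu$-a.e.\ $x\in Z\cap B$.

Let $x$ be such a point, satisfying \eqref{pt}, and let $u_r(y)=(u(x+ry)-u(x))/r$. By \eqref{osc} and \eqref{pt}, every sequence $r\to0$ has a subsequence along which $u_r$ converges locally uniformly. The limit is $p$-harmonic in $\R^2$ by (f) and has linear growth. It is therefore linear, by the interior $C^{1,\alpha}$ estimate. Since $u\ge w$ and $u(x)=w(x)$, the limit is at least $\nabla w(x)\cdot y$, so it equals $\nabla w(x)\cdot y$. Thus $u$ is differentiable at $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cantor}]
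For $r$ between the side lengths of generations $k+1$ and $k$ we have $\Theta(x,r)\le C(1+k)^{-1/2}$. So $W_q\mu$ is bounded if $q>2$, and Theorem~\ref{T2} applies.

The measure $\mu$ has linear growth. If its logarithmic potential is differentiable at $x$, then the gradients of the mollified potentials are bounded at $x$, and so are the truncated Cauchy transforms of $\mu$. If this happened on a set of positive measure, then $E$ would have positive analytic capacity by a theorem of Nazarov, Treil and Volberg, see \cite[Chapter~8]{To}. But $\sum_k(1+k/4)^{-1}=\infty$, so $E$ has zero analytic capacity by \cite{MTV}.
\end{proof}

\section{Sharpness of the exponent. Proof of Theorem~\ref{T3}}\label{sec:sharp}

We fix $\gamma$ such that
\[
\max\{2-p,\,2p-2\}<\gamma<\min\{1,\,s(p-1)\}\,,
\]
which is possible under the assumptions of Theorem~\ref{T3}. In this section constants may also depend on $\gamma$ and $s$. We denote the unit disc by $D$.

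The measure will be obtained by repeatedly concentrating mass on small discs. The next lemma describes the effect of one disc on the gradient.

\begin{lem}\label{one}
There exist $L,c>0$ such that $\Psi(\xi)=(L^2+|\xi|^2)^{\gamma/2}$ has the following property. Let $g\in\R^2$, and let $U$ be a Lipschitz solution to $-\Delta_pU=\pi^{-1}\chi_D$ in $\R^2$ such that $\fint_{B(0,r)}|V(\nabla U)-V(g)|^2dx\to0$ as $r\to\infty$. Then
\[
|\nabla U-g|\le C(1+|g|)^{2-p}\qquad\text{and}\qquad\fint_D\big(\Psi(\nabla U)-\Psi(g)-D\Psi(g)\cdot(\nabla U-g)\big)dx\ge c\,.
\]
\end{lem}

\begin{proof}
Let $S=\sup|\nabla U|$. We have $\Theta(y,r)\le\min\{r,1/r\}$. By Lemma~\ref{excess}(ii),
\[
\Phi(y,\tau r)\le\tfrac14\Phi(y,r)+C(1+S)^{(2-p)/2}\min\{r,1/r\}^{1/2}.
\]
We sum over scales, starting from infinity, and use \eqref{step}. This gives $|V(\nabla U)-V(g)|\le C(1+S)^{(2-p)/2}$. As $2-p<p$, it follows that $S\le C(1+|g|)$. By \eqref{V} we obtain the first claim. Summing only over the scales above $r\ge1$, we obtain in the same way
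\begin{equation}\label{decay}
\fint_{B(0,r)}|\nabla U-g|^2dx\le C(1+|g|)^{4-2p}\,r^{-1}.
\end{equation}

After a rotation, $g=(|g|,0)$. We write $\nabla U-g=(d_1,d_2)=d$. Testing the equation with a fixed bump function in $D$ and using $|A(\nabla U)-A(g)|\le C|d|^{p-1}$, we get
\begin{equation}\label{var1}
\fint_D|d|^2dx\ge c\,.
\end{equation}

Now let $|g|\to\infty$. The functions $|g|^{p-2}(U-U(0)-g\cdot x)$ are uniformly Lipschitz. They solve linear equations in divergence form whose coefficients converge uniformly to ${\rm diag}(p-1,1)$. So along subsequences they converge in $W^{1,2}_{loc}$ to a solution of
\[
(p-1)w_{11}+w_{22}=-\pi^{-1}\chi_D\,.
\]
By \eqref{decay} and Liouville's theorem, $\nabla w$ is uniquely determined and is $O(1/|x|)$ at infinity. We use the identity
\[
\big((p-1)w_1^2-w_2^2\big)\big((p-1)w_{11}+w_{22}\big)=(p-1)\,\partial_1\Big(\frac{p-1}3w_1^3-w_1w_2^2\Big)+\partial_2\Big((p-1)w_1^2w_2-\frac13w_2^3\Big),
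\]
which is a real form of the classical fact that the square of the Cauchy transform of a smooth measure has zero integral against that measure. It gives $\int_Dw_2^2\,dx=(p-1)\int_Dw_1^2\,dx$, and these integrals are positive. Since $\gamma+p-2>0$, there exists $g_0$ such that
\begin{equation}\label{var2}
\fint_D\big((\gamma-1)d_1^2+d_2^2\big)dx\ge c\,(1+|g|)^{4-2p}\qquad\text{whenever }|g|\ge g_0\,.
\end{equation}

Let $L\ge2g_0$ and $k=\gamma(L^2+|g|^2)^{\gamma/2-1}$. We have
\[
D^2\Psi(g)d\cdot d=k\Big(|d|^2-\frac{(2-\gamma)|g|^2}{L^2+|g|^2}\,d_1^2\Big).
\]
This is at least $k((\gamma-1)d_1^2+d_2^2)$, and it is at least $k|d|^2/2$ if $|g|\le g_0$. By \eqref{var1} and \eqref{var2}, its mean over $D$ is at least $ck(1+|g|)^{4-2p}$, with $c$ independent of $L$. For large $L$, the remainder in Taylor's formula is at most
\[
\frac{Ck|d|^3}{L+|g|}\le CL^{1-p}\,k\,(1+|g|)^{4-2p}.
\]
We fix $L$ so large that this term can be absorbed. Finally, $k(1+|g|)^{4-2p}$ is bounded from below, because $\gamma>2p-2$.
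\end{proof}

Let $\cF$ be the class of probability densities $f=\sum_ic_i\chi_{E_i}$, where the sum is finite, $c_i>0$, and $E_i\subset D$ are disjoint open sets with $|\partial E_i|=0$. By $u_f\in W^{1,p}_0(B(0,2))$ we denote the solution to $-\Delta_pu_f=f$. We write $\|\cdot\|$ for the sum of the uniform norm and the $W^{1,p}$ norm on $B(0,2)$.

\begin{prop}\label{refine}
For every $f\in\cF$, $\Lambda\ge1$, and $\eta>0$ there exists $\tilde f\in\cF$ such that
\[
\|u_{\tilde f}-u_f\|\le\eta\,,\qquad\cE_s(\tilde f)\le\cE_s(f)+\eta\,,\qquad\int_{\{|\nabla u_{\tilde f}|<\Lambda\}}\tilde f\,dx\le\eta\,.
\]
\end{prop}

\begin{proof}
Let $\theta>0$ be small, $a=\theta^{1/(p-1)}$, and $\Psi_a(\xi)=a^\gamma\Psi(\xi/a)$. We set
\[
J(f)=\int\Psi_a\big(T\nabla u_f\big)f\,dx\,,\qquad m(f)=\int_{\{|\nabla u_f|<\Lambda\}}f\,dx\,,
\]
where $T$ is the radial projection onto $B(0,2\Lambda)$. For small $\theta$ we have $0\le J\le(3\Lambda)^\gamma$ on $\cF$.

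\emph{Step 1. One refinement.} Write $u=u_f$ and $O=\{|\nabla u|<\Lambda\}\cap\bigcup_iE_i$. Let $O_h$ be the union of the closed squares of the grid of mesh $h$ which lie in $O$. In each such square $Q$ we spread the mass $\int_Qf$ uniformly over the concentric disc of radius $\rho=\theta^{-1}\int_Qf=O(h^2)$. We call these discs small. Outside $O_h$ we leave $f$ unchanged. This defines $f_h\in\cF$ for small $h$, and we put $u_h=u_{f_h}$.

The densities of $f_h$ satisfy
\begin{equation}\label{dens}
\Theta(x,r)\le C_fr+\theta\min\{r/\rho,\,\rho/r\}\,.
\end{equation}
The second term occurs only if $r<h/4$ and there is a small disc within distance $h/4$ of $x$. This disc is then unique, and $\rho$ is its radius.

Thus $W_1f_h$ is bounded uniformly in $h$. So the functions $u_h$ are bounded in $W^{1,p}$ and, by (c), uniformly Lipschitz in $B(0,3/2)$. The mass of each square is preserved, so $\int(u_h-u)(f_h-f)\,dx=O(h)$. By \eqref{V}, $u_h\to u$ in $W^{1,p}$. The Lipschitz bound and the comparison principle then give $\|u_h-u\|\to0$.

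For fixed $\delta>0$, the part of $\cE_s(f_h)$ coming from radii $r\ge\delta$ converges to the same part of $\cE_s(f)$. For $r<\delta$ we use \eqref{dens}. Letting $\delta\to0$, we find
\begin{equation}\label{cost}
\limsup_{h\to0}\cE_s(f_h)\le\cE_s(f)+C\theta^sm(f)\,.
\end{equation}

\emph{Step 2. Blow-up at a small disc.} Take any sequence $h\to0$ and small discs $B(y_h,\rho_h)$ with $y_h\to y$. By (a), a subsequence of $(u_h(y_h+\rho_hz)-u_h(y_h))/\rho_h$ converges in $C^1_{loc}(\R^2)$ to a Lipschitz solution of $-\Delta_pU=\theta\pi^{-1}\chi_D$. Let $g=\nabla u(y)$, so that $|g|\le\Lambda$.

We apply Lemma~\ref{excess}(ii), \eqref{step}, and \eqref{dens} at the scales between $r\rho_h$ and $\delta$, where $r\ge1$. With a constant $C'$ independent of $h$, $r$, and $\delta$, this gives
\[
\fint_{B(y_h,r\rho_h)}|V(\nabla u_h)-V(g)|^2dx\le C'\Big(\fint_{B(y_h,\delta)}|V(\nabla u_h)-V(g)|^2dx+\delta+\frac1r\Big).
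\]
We let $h\to0$ and then $\delta\to0$. Since $\nabla u$ is continuous, we get $\fint_{B(0,r)}|V(\nabla U)-V(g)|^2dx\le C'/r$. So Lemma~\ref{one} applies to $U/a$ with the slope $g/a$. In particular, $|\nabla U-g|\le C\theta(a+\Lambda)^{2-p}<\Lambda$ if $\theta$ is small in terms of $\Lambda$.

As the sequence was arbitrary, for small $h$ we have $|\nabla u_h|\le2\Lambda$ on all small discs. Moreover, the mean of
\[
\Psi_a(\nabla u_h)-\Psi_a(\nabla u)-X\cdot(\nabla u_h-\nabla u)\,,\qquad X:=D\Psi_a(\nabla u)\,,
\]
over each small disc is at least $ca^\gamma-o(1)$, uniformly with respect to the disc.

\emph{Step 3. The gain.} By \eqref{stress} and the convergence in $W^{1,p}$, for smooth fields $Y$ we have $\int Y\cdot\nabla u_h\,f_h\,dx\to\int Y\cdot\nabla u\,f\,dx$. The uniform Lipschitz bound extends this to continuous fields, such as $X$. Since $f_h\to f$ weakly, we get $\int X\cdot(\nabla u_h-\nabla u)f_h\,dx\to0$.

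Outside $O_h$ we have $f_h=f$, and $\nabla u_h\to\nabla u$ boundedly in measure on $D$. So the same integral over $O_h$ also tends to zero. Since $|O\setminus O_h|\to0$, Step~2 yields
\begin{equation}\label{gain}
\liminf_{h\to0}J(f_h)\ge J(f)+c\,a^\gamma m(f)\,.
\end{equation}

\emph{Step 4. Iteration.} Let $f^0=f$. As long as $m(f^k)>\eta$, let $f^{k+1}$ be a refinement of $f^k$. By \eqref{cost} and \eqref{gain} we can choose the mesh so small that
\[
J(f^{k+1})\ge J(f^k)+\tfrac c2a^\gamma m(f^k)\,,\quad\cE_s(f^{k+1})\le\cE_s(f^k)+2C\theta^sm(f^k)\,,\quad\|u_{f^{k+1}}-u_{f^k}\|\le2^{-k-1}\eta\,.
\]
Since $J$ is bounded, $\sum_km(f^k)\le C\Lambda^\gamma a^{-\gamma}$, and the process stops after finitely many steps at some $\tilde f$. The energy has increased by at most $C\Lambda^\gamma\theta^{s-\gamma/(p-1)}$. As $\gamma<s(p-1)$, this is less than $\eta$ if $\theta$ is small.
\end{proof}

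\begin{proof}[Proof of Theorem~\ref{T3}]
Starting from any $f_0\in\cF$, we obtain $f_k$ from $f_{k-1}$ by Proposition~\ref{refine} with $\Lambda=k$ and $\eta=\eta_k\le2^{-k}$. The functions $u_k=u_{f_k}$ converge uniformly and in $W^{1,p}$ to some $u$. Hence $f_k\to\mu=-\Delta_pu$ weakly, and $\cE_s(\mu)\le\cE_s(f_0)+1$ by lower semicontinuity.

The numbers $\eta_k$ are chosen inductively. Once $f_k$ is given, we take a test function $0\le\phi_k\le1$ supported in the open set $G_k=\{|\nabla u_k|>k-1\}$ such that $\int\phi_kf_k\,dx>1-2^{1-k}$. We also take $r_k<1/k$ such that $B(x,r_k)\subset G_k$ for $x\in\supp\phi_k$. If all later $\eta_j$ are small enough, then
\[
\int\phi_k\,d\mu>1-2^{2-k}\qquad\text{and}\qquad\Big(\fint_{B(x,r_k)}|\nabla u|^pdy\Big)^{1/p}\ge k-2\quad\text{for }x\in\supp\phi_k\,.
\]
By the Borel--Cantelli lemma, $\mu$-a.e.\ $x$ lies in $\supp\phi_k$ for all large $k$. The Caccioppoli inequality for bounded supersolutions,
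\[
\fint_{B(x,r)}|\nabla u|^pdy\le C\Big(\frac1r\osc_{B(x,2r)}u\Big)^p,
\]
shows that the difference quotients of $u$ at such a point are unbounded.
\end{proof}

\section{Appendix}

\subsection{Decay of the excess}

\begin{lem}\label{excess}
There exists $\tau=\tau(p)\in(0,1/2]$ with the following property. Let $B=B(x,r)$, let $u\in W^{1,p}(B)\cap C(B)$ solve \eqref{eq}, and let $v\in u+W_0^{1,p}(B)$ be $p$-harmonic. Put $g=g(x,r)$ and $I=W_1(\mu|_B)$. Then
\[
\Phi(x,\tau r)^2\le\frac1{16}\Phi(x,r)^2+C\min\Big\{\frac1{r^2}\int_B(u-v)\,d\mu\,,\ \fint_B\big(|g|^{2-p}I^2+I^{p'}\big)dy\Big\}.
\]
The second quantity in the minimum is at most
\begin{enumerate}
\item[(i)] $C\,\Theta(x,r)\,\overline W^{1/q}\big(|g|^{2-p}+\overline W\big)$, if $p<3/2$ and $\overline W=\fint_BW\,d\mu$;
\item[(ii)] $C\,\Theta(x,r)\big(|g|^{2-p}I_0+I_0^{p'-1}\big)$, if $I\le I_0$ on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
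Let $\Phi=\Phi(x,r)$ and $E=\fint_B|V(\nabla u)-V(\nabla v)|^2dy$. By (e) applied to $v$, we can fix $\tau$ such that
\[
\Phi(x,\tau r)^2\le\tfrac1{32}\Phi^2+CE\,.
\]
Testing both equations with $u-v$ gives $E\le Cr^{-2}\int_B(u-v)\,d\mu$, which proves the first bound.

We extend $u-v$ by zero and bound it by the Riesz potential of its gradient. This gives $\int_B(u-v)\,d\mu\le C\int_B|\nabla u-\nabla v|\,I\,dy$. For $\delta>0$, Young's inequality and \eqref{V}, applied separately for $|\xi-g|\le|g|$ and $|\xi-g|>|g|$, yield
\[
|\xi-g|\,I\le\delta|V(\xi)-V(g)|^2+C_\delta\big(|g|^{2-p}I^2+I^{p'}\big).
\]
We use this with $\xi=\nabla u$ and $\xi=\nabla v$ to get
\[
E\le C\delta(\Phi^2+E)+C_\delta\fint_B\big(|g|^{2-p}I^2+I^{p'}\big)dy\,.
\]
A small $\delta$ gives the second bound.

To prove (i), we use \eqref{elem} and Jensen's inequality, which applies because $q>1$. We have
\[
\int_BI^2dy\le C\int_B\int_B\log\frac{4r}{|z-z'|}\,d\mu(z')\,d\mu(z)\le C\int_B\int_0^{4r}\Theta(z,t)\,dt\,d\mu(z)\le Cr\mu(B)\,\overline W^{1/q}.
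\]
By (d) and \eqref{elem},
\[
\int_BI^{p'}dy\le C\mu(B)^2\,\overline W\le Cr\mu(B)\,\overline W^{1+1/q}.
\]
Assertion (ii) follows from $\int_BI\,dy\le Cr\mu(B)$.
\end{proof}

\subsection{A lemma on sequences}

\begin{lem}\label{seq}
Let $\eta>0$, and let $\Phi_j,\Theta_j\ge0$ satisfy
\[
\Theta_{j+1}\le\Theta_j/\tau\qquad\text{and}\qquad\Phi_{j+1}^2\le\tfrac1{16}(\Phi_j^2+\eta\Theta_j)\qquad\text{for }i\le j<k\,.
\]
Call an index $j$ \emph{balanced} if $\Theta_{j+1}\ge\Theta_j/8$ and $\Phi_j^2\le16\eta\Theta_j/\tau$. If no $j$ with $i<j<k$ is balanced, then
\[
\sum_{j=i}^k\Phi_j\le C(\tau)\big(\Phi_i^2+\eta\Theta_i\big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $Y_j=\Phi_j^2+\eta\Theta_j$, so that $Y_{j+1}\le Y_j/16+\eta\Theta_{j+1}$. In particular, $Y_{i+1}\le(1+1/\tau)Y_i$. If $j$ is not balanced, then $\eta\Theta_{j+1}\le\eta\Theta_j/8$ or $\eta\Theta_{j+1}\le\Phi_j^2/16$. In both cases $Y_{j+1}\le Y_j/4$, and we sum a geometric series.
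\end{proof}

\end{document}
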